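# A randomization-based theory for conditioning and selecting on covariate balance with many covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reports of randomized trials tabulate how the treatment groups differ at baseline. What should an analyst do with this table when the number of covariates $J$ grows with the sample size $N$? We give two answers from the randomization-based perspective. First, adjusting for all covariates yields a confidence interval that is asymptotically valid *conditionally on the whole table*. The table may be observed with Gaussian error of any fixed size, however small, and the result holds for arbitrary covariates whenever $J=o(N)$. We also find the exact thresholds at which conditional validity fails as the error shrinks. Second, using the table to select covariates does not help and can do great harm. Adjusting only for the significantly imbalanced covariates can have error of order $\sqrt{J/N}$ and coverage tending to zero, even under constant treatment effects. When $J$ is proportional to $N$, this rule can be inconsistent, and no outcome-blind selection rule for the analysis of covariance has smaller asymptotic worst-case risk than the better of always adjusting and never adjusting. The main tool is a conditional normal approximation whose error bound is free of the dimension of the conditioning variable.

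## 1. Introduction

### 1.1. Covariate imbalance with many covariates

A trial is analyzed under the one allocation that was drawn, and its readers see the baseline imbalances of that allocation. Does a confidence interval still deserve its nominal level once they have seen them? And should the imbalances decide which covariates enter the analysis?

Cox (1982) and Senn (1989) argued that the relevant error rates are those conditional on the imbalance. Randomization-based theory supports this view in low dimensions:

- Hennessy et al. (2016) and Branson and Miratrix (2019) developed conditional randomization tests.
- Johansson and Nordin (2022) studied least squares given the differences in covariate means.
- Zhao and Ding (2023) conditioned on the verdict of one Mahalanobis test with $J$ fixed.
- Zhao and Johansson (2026) treated many candidate covariates by first screening them down to a fixed prognostic set.

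The asymptotic results rest on a joint normal approximation for the estimator and the imbalances, as in the theory of rerandomization (Li et al., 2018). Wang and Li (2022) let $J$ grow in that theory, conditioning on one convex event whose probability exceeds the approximation error. This route does not reach a long table, whose individual values have probabilities exponentially small in $J$. Indeed, Cox (2009) and Johansson and Nordin (2022) cautioned that conditioning on many covariates can leave too few allocations to support randomization inference. Unconditional theory reaches much further: Lei and Ding (2021) allowed $J$ to diverge, and Lu et al. (2025) obtained efficient inference for all $J=o(N)$.

On the second question, a common practice is to test each covariate and adjust for those found imbalanced. Permutt (1990) found this conservative with one Gaussian covariate, and Mutz et al. (2019) showed in a parametric model that it invalidates the reported confidence statements. Zhao and Ding (2023) gave a randomization-based theory for preliminary tests without variable selection. They left selection open, and conjectured that it may have advantages over always adjusting in high dimensions.

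### 1.2. Our contributions

First, we prove a conditional normal approximation for a sample sum given a noisy vector of other sample sums (Theorem 1). The conditioning vector may have any dimension and need not be close to normal.

Second, we show that the always-adjust interval is valid given the whole balance table (Theorem 2). At any fixed resolution this requires only $J=o(N)$, so conditional inference covers the full range in which Lu et al. (2025) established unconditional efficiency. For shrinking resolution we give necessary and sufficient conditions in three classes of populations (Theorems 2 and 3). It follows that no correction computed from the table improves on linear adjustment.

Third, we address selection. Marginal balance tests can produce the largest order of error open to any selection rule, including a malicious one (Theorem 4). We also compute the minimax risk over all outcome-blind selection rules (Theorem 5). This settles the conjecture of Zhao and Ding (2023) for the analysis of covariance in the worst-case sense: selection can beat always adjusting only where ignoring the covariates does at least as well.

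### 1.3. Notation and definitions

Let $|\cdot|$ denote the Euclidean norm, $\mathcal I(\cdot)$ the indicator function, $\phi$ the standard normal density, and $q$ the standard normal $1-\alpha/2$ quantile. Let $d_W$ denote the Wasserstein-1 distance. A sequence $V_N\ge0$ is *bounded away from zero in probability* if $1/V_N=O_{\mathbb P}(1)$. Limits are taken as $N\to\infty$. All proofs are in the Supplementary Material.

## 2. Basic setting of the treatment-control trial

### 2.1. Potential outcomes and covariates

Unit $i=1,\dots,N$ has fixed potential outcomes $Y_i(0),Y_i(1)$ and fixed covariates $x_i\in\mathbb R^J$ with $\sum_ix_i=0$. The target is $\tau=N^{-1}\sum_i\{Y_i(1)-Y_i(0)\}$. The assignment $Z\in\{0,1\}^N$ is uniform over vectors with $N_1$ ones and $N_0$ zeros, and we observe $Y_i=Y_i(Z_i)$. Throughout, $e_z=N_z/N\ge e_*$ for a constant $e_*>0$. Write $s^2=N_0N_1/\{N(N-1)\}$.

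The $N\times J$ covariate matrix $X$ has rank $J\le N-2$, hat matrix $H$, and leverages $h_i=H_{ii}$. Let $y(z)$ be the centered vector of the $Y_i(z)$, and let $\varepsilon(z)=(I-H)y(z)$ be its residual. Let $\hat Y(z)$ be the mean outcome in arm $z$. Let $\hat\tau_{\rm N}=\hat Y(1)-\hat Y(0)$, and let $\hat\tau_x$ be the difference in covariate means.

### 2.2. The always-adjust estimator

Adjustment with the true finite-population slopes gives the oracle estimator
$$
\tilde\tau=\tau+N^{-1}\sum_iZ_i\{\varepsilon_i(1)/e_1+\varepsilon_i(0)/e_0\}.
$$
It equals $\hat\tau_{\rm N}-\gamma^{\rm T}\hat\tau_x$ for a fixed vector $\gamma$. Its scaled variance $v_{\rm L}=N\,{\rm var}(\tilde\tau)$ is the asymptotic variance of the estimator of Lin (2013) when $J$ is fixed. Let $W=\sqrt{N/v_{\rm L}}\,(\tilde\tau-\tau)$.

**Condition 1.** For $z=0,1$, the averages $N^{-1}\sum_iy_i(z)^4$ and $N^{-1}\sum_i\varepsilon_i(z)^4$ are bounded, and $v_{\rm L}$ is bounded away from zero.

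We use a leave-one-out form of the debiased estimator of Lu et al. (2025). With $a_i(z)=\mathcal I(Z_i=z)/e_z-1$, define
$$
\hat y_i(z)=\sum_{k\ne i}H_{ik}\{1+a_k(z)\}\{Y_k-\hat Y(z)\},\qquad
\hat\mu(z)=\hat Y(z)-N^{-1}\sum_ia_i(z)\hat y_i(z),
$$
$$
\hat\tau_{\rm D}=\hat\mu(1)-\hat\mu(0),\qquad
\hat{\rm se}_{\rm D}^2=\sum_{z=0,1}N_z^{-2}\sum_{i:Z_i=z}\{Y_i-\hat Y(z)-\hat y_i(z)\}^2 .
$$
Let ${\rm CI}_{\rm D}=[\hat\tau_{\rm D}\pm q\,\hat{\rm se}_{\rm D}]$. Proposition 1 below is essentially due to Lu et al. (2025), and we prove it only for completeness.

**Proposition 1.** Assume Condition 1 and $J=o(N)$. Then $\hat\tau_{\rm D}=\tilde\tau+o_{\mathbb P}(N^{-1/2})$ and
$$N\hat{\rm se}_{\rm D}^2=v_{\rm L}+|\varepsilon(1)-\varepsilon(0)|^2/(N-1)+o_{\mathbb P}(1).$$

### 2.3. The balance table and conditional validity

With continuous covariates, the exact value of $\hat\tau_x$ typically identifies $Z$, so some coarsening is unavoidable. For $\delta=\delta_N\in(0,1]$, define the *balance table at resolution $\delta$* as
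$$
O_\delta=\hat\tau_x+\delta\,\xi_x,\qquad \xi_x\sim\mathcal N\{0,{\rm cov}(\hat\tau_x)\}\ \text{independent of }Z .
$$
The table reports the imbalance of every linear combination of the covariates, with an error of $\delta$ standard deviations. Equivalently, it is the exact difference in means of covariates recorded with Gaussian measurement errors of relative size $\delta$.

**Definition 1.** An interval ${\rm CI}$ is *conditionally valid* given a random element $O$ if
$$
\sup_{\mathcal A}\{\mathbb P(\tau\notin{\rm CI},\,O\in\mathcal A)-\alpha\,\mathbb P(O\in\mathcal A)\}\to0 .
$$

The supremum is over all measurable sets and equals $\mathbb E\{\mathbb P(\tau\notin{\rm CI}\mid O)-\alpha\}_+$. Thus no feature of $O$ identifies a non-negligible set of allocations on which the interval undercovers. This holds even if the feature is chosen with knowledge of all potential outcomes.

## 3. Inference conditional on the whole balance table

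### 3.1. A conditional normal approximation

Theorem 1 below is the basis of this section.

**Theorem 1.** Let $r_i\in\mathbb R$ and $u_i\in\mathbb R^d$ satisfy $\sum_ir_i=0$, $\sum_iu_i=0$, $\sum_ir_iu_i=0$ and $s^2\sum_ir_i^2=1$. Let
$$W=\sum_ir_iZ_i,\qquad O=\sum_iZ_iu_i+\xi,$$
where $\xi\sim\mathcal N(0,I_d)$ is independent of $Z$. Let $\kappa_i=|u_i|^2$, let $\Lambda$ be the largest eigenvalue of $\sum_iu_iu_i^{\rm T}$, and set
$$
\Delta^2=\sum_i(r_i^2+N^{-1})\big(\kappa_i+\Lambda e^{-2/\kappa_i}\big).
$$
Then, for a constant $C$ depending only on $e_*$,
$$
\mathbb E\,d_W\{\mathcal L(W\mid O),\,\mathcal N(0,1)\}\le C\Big\{\Delta+\Big(\sum_ir_i^4\Big)^{1/2}\Big\}.
$$

Intuitively, $\kappa_i$ measures how visible the assignment of unit $i$ is in $O$. When the $\kappa_i$ are small, we can swap a treated unit with a control unit and let the noise absorb the change, so that $O$ stays fixed. These swaps form a reversible chain on the allocations, to which we apply the method of Stein (1986).

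The key step is the choice of swap rates. We construct rates whose drift is linear in $\xi$ up to an exponentially small term, in the spirit of the correctors of Kipnis and Varadhan (1986). The linear part nearly cancels because $\sum_ir_iu_i=0$. Klein et al. (2019) and Dey and Terlov (2023) gave other conditional normal approximations, for low-dimensional conditioning variables on a lattice.

### 3.2. Conditional coverage and its exact thresholds

**Theorem 2.** Assume Condition 1 and any one of the following:

1. $J=o(N\delta^6)$;
2. the residuals $\varepsilon_i(z)$ are uniformly bounded, and $J=o(N\delta^4)$;
3. $\max_ih_i=O(J/N)$, and $J\log(3N/J)=o(N\delta^2)$.

Then $\mathbb E\,d_W\{\mathcal L(W\mid O_\delta),\mathcal N(0,1)\}\to0$, and ${\rm CI}_{\rm D}$ is conditionally valid given $O_\delta$.

For fixed $\delta$, case 1 reads $J=o(N)$. It allows heterogeneous effects, unequal arms, nonlinear outcomes, and any leverages. Theorem 3 below shows that all three growth conditions are necessary.

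**Theorem 3.** Let $J\to\infty$, and suppose that the growth condition in one of cases 1–3 fails. In case 3, assume also that $J\ge N^\nu$ for some $\nu\in(0,1)$. Then there are populations with zero treatment effects that satisfy Condition 1 and the other assumption of that case, for which the oracle interval $[\tilde\tau\pm q\sqrt{v_{\rm L}/N}]$ is not conditionally valid given $O_\delta$. If $J=o(N)$, the same is true of ${\rm CI}_{\rm D}$.

The examples use covariates that are nearly integer-valued. The fractional parts of their imbalances each carry a faint trace of the residual imbalance, and the traces accumulate over the table. The logarithm in case 3 arises as it does for the smoothing parameter of a lattice (Micciancio and Regev, 2007).

### 3.3. Two consequences

Corollary 1 below is a convolution theorem for corrections based on imbalance.

**Corollary 1.** Assume the conditions of Theorem 2 and $\delta\to0$. For any measurable functions $g_N$, which may depend on the potential outcomes, and any $t>0$,
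$$
\mathbb P\{\sqrt N\,|\hat\tau_{\rm N}-g_N(O_\delta)-\tau|\le t\}\le\mathbb P\{|\mathcal N(0,v_{\rm L})|\le t\}+o(1).
$$

The estimator $\hat\tau_{\rm D}$ attains the bound. Testing, thresholding, or shrinking the entries of the table therefore cannot improve on it to first order.

Corollary 2 below removes the noise altogether, at the price of a smaller $J$. Let $T_j=\hat\tau_{x,j}/{\rm var}(\hat\tau_{x,j})^{1/2}$. The pooled two-sample $t$-statistic of covariate $j$ is an increasing function of $T_j$.

**Corollary 2.** Assume Condition 1, uniformly bounded standardized covariates, and $J^3\log N=o(N)$. Classify each $T_j$ using a bounded number of deterministic cut points. Then ${\rm CI}_{\rm D}$ is conditionally valid given the exact vector of classifications.

In particular, the interval is valid given exactly which covariates are significantly imbalanced, and in which direction.

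## 4. Preliminary tests with variable selection

For $S\subset\{1,\dots,J\}$, let $\hat\tau_{{\rm F},S}$ be the coefficient of $Z_i$ in the additive regression on the covariates in $S$ (Fisher, 1935). Let $\hat\tau_{{\rm L},S}$ be its analog in the fully interacted regression (Lin, 2013). This section assumes constant treatment effects, so that $y(0)=y(1)=y$. This is the setting in which Permutt (1990) and Zhao and Ding (2023) found preliminary testing to be conservative.

### 4.1. Selection by marginal balance tests

Let $\hat S=\{j:|T_j|>c_N\}$ with $c_N\to c\in(0,\infty)$. This covers two-sample $t$-tests at any fixed level.

**Theorem 4.** Let $J\to\infty$ be even, with $J\le N/2$. There are populations satisfying Condition 1, with constant effects, bounded covariates, and all pairwise covariate correlations in $\{0.36,0.48,0.64\}$, for which the following hold.

1. $\sqrt{N/J}\,|\hat\tau_{{\rm F},\hat S}-\tau|$ is bounded away from zero in probability. In particular, $\hat\tau_{{\rm F},\hat S}$ is inconsistent if $J/N$ has a positive limit.
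2. The coverage of its Wald interval tends to zero with the classical standard error. If $J=o(N)$, it also tends to zero with the Eicker–Huber–White standard error.
3. If $J=o(\sqrt N)$, then $\sqrt{N/J}\,|\hat\tau_{{\rm L},\hat S}-\tau|$ is bounded away from zero in probability, and the coverage of its Eicker–Huber–White interval tends to zero.

In the same populations, the unadjusted difference in means has error $O_{\mathbb P}(N^{-1/2})$. Moreover, every selection rule has $\hat\tau_{{\rm F},S}-\tau=O_{\mathbb P}(\sqrt{J/N})$, even one that sees all potential outcomes. Balance testing is thus as harmful, in order of magnitude, as deliberately choosing the worst subset.

Intuitively, the covariates share a common factor, and that factor is imbalanced by chance. A covariate is more likely to be selected when its own noise points in the same direction as the factor. The selected imbalances then err in concert, and the regression adds up their errors.

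### 4.2. Arbitrary outcome-blind selection rules

Could a better rule succeed? Call a rule $S$ *outcome-blind* if it is a function of $(X,Z)$ and independent randomness. Let $\mathcal P(R^2)$ be the set of centered $y$ with $|y|^2=N$ and $|Hy|^2=NR^2$. It is a product of two spheres and so has a uniform distribution.

**Theorem 5.** Fix $R^2\in[0,1]$.

1. Take any $X$ and any allocation for which the full additive regression is identified. The average of $(\hat\tau_{{\rm F},S}-\tau)^2$ over $y\in\mathcal P(R^2)$ is minimized by $S=\emptyset$ or by $S=\{1,\dots,J\}$.
2. If $J/N\to\varrho\in(0,1)$, then for every sequence of covariate matrices,
$$
\inf_{S\text{ outcome-blind}}\ \sup_{y\in\mathcal P(R^2)}Ne_0e_1\,\mathbb E(\hat\tau_{{\rm F},S}-\tau)^2\ \to\ \min\Big\{1,\ \frac{1-R^2}{(1-\varrho)^2}\Big\}.
$$

The two terms in the minimum are the scaled asymptotic variances of never adjusting and always adjusting. Overfitting makes the second larger when $R^2<2\varrho-\varrho^2$, but no intermediate subset then improves on the first. Theorem 5 concerns average and worst-case risk at a given $R^2$. A subset can still win for a particular outcome, for example when prior knowledge points to the prognostic covariates.

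## 5. Discussion

For $J=o(N)$, the results support adjusting for all prespecified covariates with a debiased estimator. The resulting interval remains valid after the balance table has been read, and the table offers no further first-order gain.

Three questions remain open. We do not know the sharp range of $J$ for the noise-free conditioning in Corollary 2. When $J$ is proportional to $N$, Theorem 3 shows that even the oracle interval can fail conditionally, and we have not derived a correction. Finally, Theorems 4 and 5 do not address selection based on the outcomes.

# Supplementary Material

Section S1 gives the lemmas and proves Proposition 1. Section S2 proves the results on conditional inference, and Section S3 those on variable selection.

Write $\dot Z=Z-e_11_N$, so that $|\dot Z|^2=Ne_0e_1$ and ${\rm cov}(\dot Z)=s^2(I-N^{-1}1_N1_N^{\rm T})$. Note that $a(1)=\dot Z/e_1$ and $a(0)=-\dot Z/e_0$. The constant $C$ may change between lines.

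## S1. Lemmas

### S1.1. Moments under complete randomization

**Lemma S1.** For fixed vectors $b_i$ and scalars $M_{ik}$,
$$
\mathbb E\Big|\sum_i\dot Z_ib_i\Big|^2\le\sum_i|b_i|^2,\qquad
\mathbb E\Big(\sum_{i\ne k}M_{ik}\dot Z_i\dot Z_k\Big)^2\le C\sum_{i\ne k}M_{ik}^2 .
$$
Consequently, $\mathbb E(\dot Z^{\rm T}b)^4\le C|b|^4$ for $b\in\mathbb R^N$, and $|H\dot Z|^2=e_0e_1J+O_{\mathbb P}(\sqrt J)$.

*Proof.* The first bound follows from ${\rm cov}(\dot Z)$. For the second, exchangeability and $\sum_i\dot Z_i=0$ give $\mathbb E\dot Z_1^2\dot Z_2\dot Z_3=O(N^{-1})$ and $\mathbb E\dot Z_1\dot Z_2\dot Z_3\dot Z_4=O(N^{-2})$. Expand the square. By Cauchy–Schwarz, the sums of $|M_{ik}M_{i'k'}|$ over terms with two, three and four distinct indices are at most $C$, $CN$ and $CN^2$ times $\sum M_{ik}^2$. This proves the second bound.

For the consequences, take $M_{ik}=b_ib_k$ and $M_{ik}=H_{ik}$, and use $\dot Z_i^2=e_0e_1+(e_0-e_1)\dot Z_i$. ∎

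*Proof of Proposition 1.* Fix $z$ and drop it from the notation. Let $m=a^{\rm T}y/N=O_{\mathbb P}(N^{-1/2})$ be the error of the arm mean. Since $\sum_ih_i^2\le J$, Condition 1 gives $\sum_ih_iy_i^2\le C\sqrt{JN}=o(N)$.

For a fixed vector $b$,
$$
\sum_{i\ne k}a_iH_{ik}(1+a_k)b_k=a^{\rm T}Hb-\sum_ia_ih_ib_i+\sum_{i\ne k}a_ia_kH_{ik}b_k .
$$
By Lemma S1, the last two sums have second moments at most $C\sum_ih_ib_i^2$. Taking $b=y$ and $b=1_N$, and using $H1_N=0$, gives $\sum_ia_i\hat y_i=a^{\rm T}Hy+o_{\mathbb P}(\sqrt N)$. Hence the error of $\hat\mu$ is $a^{\rm T}\varepsilon/N+o_{\mathbb P}(N^{-1/2})$. This proves the first claim.

Next, with $\circ$ denoting the entrywise product,
$$\hat y-Hy=H(a\circ y)-mHa-h\circ(1_N+a)\circ(y-m1_N).$$
By Lemma S1, this has squared norm $o_{\mathbb P}(N)$. By Chebyshev's inequality, the mean of $\varepsilon_i^2$ over the arm is $|\varepsilon|^2/N+o_{\mathbb P}(1)$. The second claim now follows from Neyman's formula
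$$(N-1)v_{\rm L}=|\varepsilon(1)|^2/e_1+|\varepsilon(0)|^2/e_0-|\varepsilon(1)-\varepsilon(0)|^2.\qquad∎$$

### S1.2. Swap rates

**Lemma S2.** There is an absolute constant $C$ such that, for each $t>0$, some function $w_t$ on $\mathbb R$ satisfies:

(a) $\phi(x)w_t(x)=\phi(x+t)w_t(-x-t)$;

(b) $|w_t(x)-1|\le Ct(1+|x|)$;

(c) $\ell_t(x)=\{w_t(x)-w_t(-x)\}/2+tx/2$ is Lipschitz, with $|\ell_t'|\le Cte^{-4/t^2}$.

*Proof.* For $t>1$, take $w_t=0$. For $t\le1$, let $g(x)=x\phi(x)$ and define
$$
\rho(x)=t\sum_{n\ge0}g\{|x|+(n+\tfrac12)t\},\qquad w_t(x)=\rho(x+t/2)/\phi(x).
$$
Since $\rho$ is even, (a) holds.

For $x\ge0$, let $\Sigma(x)=t\sum_{n\ge0}g(x+nt)$. This is a Riemann sum for $\int_x^\infty g=\phi(x)$, so
$$|\Sigma(x)-\phi(x)|\le t\int_x^\infty|g'|\le Ct(1+x)\phi(x).$$
Now $\rho(x+t/2)$ equals $\Sigma(|x|)$ for $x\le-t/2$, equals $\Sigma(x+t)$ for $-t/2<x<0$, and equals $\Sigma(x)-tg(x)$ for $x\ge0$. In the middle range, $\phi(x+t)/\phi(x)=1+O(t)$. This gives (b).

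For (c), the odd part of $w_t$ is $\{\rho(x+t/2)-\rho(x-t/2)\}/\{2\phi(x)\}$. For $|x|\ge t/2$, the numerator telescopes to $-tg(x)$, so $\ell_t(x)=0$. For $|x|<t/2$, the numerator is $p(x)-tg(x)$, where Poisson summation gives
$$
p(x)=t\sum_{n\in\mathbb Z}g(x+nt)=\frac{4\pi}{t}\sum_{k\ge1}k\,e^{-2\pi^2k^2/t^2}\sin(2\pi kx/t).
$$
Thus $\ell_t=p/(2\phi)$ on this interval. Since $p(\pm t/2)=0$, the function $\ell_t$ is continuous. Finally, $|\ell_t'|\le Ct^{-2}e^{-2\pi^2/t^2}\le Cte^{-4/t^2}$. ∎

## S2. Proof of the results on conditional inference

### S2.1. Conditional normal approximation

*Proof of Theorem 1.* For an ordered pair $(i,k)$, set
$$
D_{ik}=r_i-r_k,\qquad t_{ik}=|u_i-u_k|,\qquad \xi_{ik}=(u_i-u_k)^{\rm T}\xi/t_{ik},\qquad w_{ik}=w_{t_{ik}}(\xi_{ik}).
$$
If $t_{ik}=0$, set $w_{ik}=1$. Let $\sum'$ denote the sum over treated $i$ and control $k$.

We have $t_{ik}^2\le4\max(\kappa_i,\kappa_k)$, $\sum_kD_{ik}^2=Nr_i^2+|r|^2$, and $|r|^2\le C$. Therefore
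$$
N^{-1}\sum_{i,k}D_{ik}^2\big(t_{ik}^2+\Lambda e^{-8/t_{ik}^2}\big)\le C\Delta^2. \tag{S1}
$$

**Step 1: a conditional Stein identity.** Given $O$, the probability of an allocation is proportional to $\exp(-|\xi|^2/2)$, where $\xi=O-\sum_iZ_iu_i$. Swap a treated unit $i$ with a control unit $k$, keeping $O$ fixed. This changes $W$ to $W-D_{ik}$ and $\xi$ to $\xi+u_i-u_k$. The reverse swap therefore has rate $w_{t_{ik}}(-\xi_{ik}-t_{ik})$.

By Lemma S2(a), probability times rate is the same for a swap and its reverse. The quantity $D_{ik}\{\psi(W)+\psi(W-D_{ik})\}$ changes sign under reversal. Hence, for every function $\psi$,
$$
\mathbb E\Big[{\sum}'w_{ik}D_{ik}\{\psi(W)+\psi(W-D_{ik})\}\ \Big|\ O\Big]=0 .
$$
Define
$$
A=\frac1N{\sum}'w_{ik}D_{ik},\qquad B=\frac1{2N}{\sum}'w_{ik}D_{ik}^2,\qquad R=\frac1N{\sum}'|w_{ik}||D_{ik}|^3 .
$$
Taylor expansion gives
$$|\mathbb E\{A\psi(W)-B\psi'(W)\mid O\}|\le\|\psi''\|_\infty\,\mathbb E(R\mid O).$$

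For a 1-Lipschitz test function, the solution $\psi$ of the normal Stein equation has $\|\psi\|_\infty$, $\|\psi'\|_\infty$ and $\|\psi''\|_\infty$ at most 2 (Chen et al., 2011, Lemma 2.4). Take the supremum over test functions for each value of $O$, and then average over $O$:
$$
\mathbb E\,d_W\{\mathcal L(W\mid O),\mathcal N(0,1)\}\le2\,\mathbb E(|A-W|+|B-1|+R). \tag{S2}
$$
The right side is unconditional. We may thus use that $Z$ and $\xi$ are independent and that each $\xi_{ik}$ is standard normal.

**Step 2: the terms $R$ and $B$.** Lemma S2(b), with $w_t=0$ for $t>1$, gives $\mathbb E|w_{ik}|\le C$. Hence $\mathbb ER\le C\sum_i|r_i|^3\le C(\sum_ir_i^4)^{1/2}$.

Let $B_0$ be $B$ with all rates replaced by one. Direct expansion gives
$$
B_0-1=\tfrac12(e_0-e_1)\sum_i\dot Z_ir_i^2+(W^2-1)/N .
$$
Since $\sum_ir_i^4\ge1/N$, we get $\mathbb E|B_0-1|\le C(\sum_ir_i^4)^{1/2}$. By Lemma S2(b), Cauchy–Schwarz and (S1),
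$$\mathbb E|B-B_0|\le CN^{-1}\sum_{i,k}D_{ik}^2t_{ik}\le C\Delta.$$

**Step 3: the term $A$.** Split the rate into its even and odd parts in $\xi$:
$$
w_{ik}=1+m_{ik}-\tfrac12(u_i-u_k)^{\rm T}\xi+\ell_{t_{ik}}(\xi_{ik}).
$$
Here $m_{ik}=m_{ki}$ depends only on $\xi$, and $\mathbb Em_{ik}^2\le Ct_{ik}^2$. The last three terms are zero when $t_{ik}=0$. Since $N^{-1}\sum'D_{ik}=W$, we have $A-W=A_1+A_2+A_3$, corresponding to these three terms.

For $A_1$, the array $D_{ik}m_{ik}$ is antisymmetric. Hence $A_1=\sum_i\dot Z_ic_i$ with $c_i=N^{-1}\sum_kD_{ik}m_{ik}$. Lemma S1, applied given $\xi$, and (S1) yield
$$
\mathbb EA_1^2\le\mathbb E\sum_ic_i^2\le N^{-1}\sum_{i,k}D_{ik}^2\,\mathbb Em_{ik}^2\le C\Delta^2 .
$$

For $A_2$, we have $A_2=-L^{\rm T}\xi/2$. The three zero-sum assumptions give
$$
L=\frac1N{\sum}'D_{ik}(u_i-u_k)=(e_0-e_1)\sum_i\dot Z_ir_iu_i+\frac{2W}{N}\sum_i\dot Z_iu_i .
$$
Lemma S1 and Cauchy–Schwarz give
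$$\mathbb E|A_2|\le\mathbb E|L|\le\Big(\sum_ir_i^2\kappa_i\Big)^{1/2}+\frac2N\Big(\sum_i\kappa_i\Big)^{1/2}\le C\Delta.$$

For $A_3$, fix $Z$. Then $A_3$ is an odd Lipschitz function of $\xi$, so it has mean zero. By Lemma S2(c), its gradient has the form $\sum_ib_iu_i$ with
$$|b_i|\le CN^{-1}\sum_k|D_{ik}|e^{-4/t_{ik}^2}.$$
The squared norm of the gradient is at most $\Lambda\sum_ib_i^2$, which is at most $C\Delta^2$ by (S1). The Gaussian Poincaré inequality, ${\rm var}\{F(\xi)\}\le\mathbb E|\nabla F(\xi)|^2$, gives $\mathbb EA_3^2\le C\Delta^2$.

Substituting these bounds into (S2) completes the proof. ∎

### S2.2. Coverage rates

*Proof of Theorem 2.* Apply Theorem 1 with
$$
r_i=\frac{\varepsilon_i(1)/e_1+\varepsilon_i(0)/e_0}{\sqrt{Nv_{\rm L}}},\qquad u_i=\frac{(X^{\rm T}X)^{-1/2}x_i}{s\delta}.
$$
The zero-sum assumptions hold because the residuals are orthogonal to $1_N$ and $X$. The table $O_\delta$ is an invertible linear transform of $O$. Moreover, $\Lambda=(s\delta)^{-2}\ge1$, $\kappa_i=\Lambda h_i$, $\sum_i\kappa_i=\Lambda J$, and $\sum_ir_i^4=O(N^{-1})$.

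It remains to show that $\Delta\to0$. Since $\kappa_i\le\Lambda$ and $e^{-2/\kappa}\le\min(1,\kappa)$,
$$\Delta^2\le2\Lambda\sum_i(r_i^2+N^{-1})\min(1,\kappa_i).$$

In case 1, Cauchy–Schwarz gives $\Delta^2\le C\Lambda(\Lambda J/N)^{1/2}\to0$.

In case 2, $r_i^2\le C/N$, so $\Delta^2\le C\Lambda^2J/N\to0$.

In case 3, write $N\delta^2/J=\omega\log(3N/J)$ with $\omega\to\infty$. Eventually $\Lambda\le CN/J$, and the definition of $\Delta$ gives
$$\Delta^2\le C/\omega+C(N/J)(3N/J)^{-\omega/C}\to0.$$

Each case implies $J=o(N)$. By Proposition 1, for every $\eta>0$, the event $\tau\notin{\rm CI}_{\rm D}$ implies $|W|>q-\eta$ outside an event of vanishing probability. Convergence in $d_W$ to a normal law implies uniform convergence of distribution functions. The supremum in Definition 1 is therefore at most $\mathbb P\{|\mathcal N(0,1)|>q-\eta\}-\alpha+o(1)$. Let $\eta\downarrow0$. ∎

*Proof of Corollary 1.* We have $N\,{\rm var}(\gamma^{\rm T}\xi_x)=N\,{\rm var}(\hat\tau_{\rm N}-\tilde\tau)=O(1)$. Hence
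$$
\sqrt N\{\hat\tau_{\rm N}-g_N(O_\delta)-\tau\}=\sqrt{v_{\rm L}}\,W+\sqrt N\{\gamma^{\rm T}O_\delta-g_N(O_\delta)\}+O_{\mathbb P}(\delta).
$$
Given $O_\delta$, the middle term is a constant, and $W$ is asymptotically standard normal by Theorem 2. Shifting a centered normal variable cannot increase the probability of a symmetric interval. ∎

*Proof of Corollary 2.* Choose $\delta$ with $J\delta\to0$ and $J\log N=o(N\delta^2)$. Let $X_j$ be column $j$ of $X$. Apply Theorem 1 with the same $r_i$ as above and $u_{ij}=x_{ij}/(s\delta|X_j|)$, so that $\delta O=(T_j+\delta\xi_j)_{j\le J}$.

Here $\kappa_i\le CJ/(N\delta^2)=o(1/\log N)$ and $\Lambda\le\sum_i\kappa_i\le CN^2$, so $\Delta\to0$. As in Theorem 2, ${\rm CI}_{\rm D}$ is conditionally valid given $O$.

By Bolthausen (1984), the distribution function of each $T_j$ is uniformly within $CN^{-1/2}$ of the standard normal one. The classifications of $(T_j)$ and $(T_j+\delta\xi_j)$ thus differ with probability at most $CJ(\delta+N^{-1/2})\to0$. Changing the conditioning variable on an event of vanishing probability changes the supremum in Definition 1 by $o(1)$. ∎

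### S2.3. Necessity of the growth conditions

*Proof of Theorem 3.* Pass to a subsequence on which the growth condition fails by a fixed margin.

**Step 1: the populations.** Take $K\le J$ disjoint blocks of even size $b$, with $Kb\le N/2$. Let $g_j$ equal $\pm b^{-1/2}$ on block $j$, with equally many signs of each kind, and zero elsewhere. Let $g_0$ be a unit contrast of the same form on $2\lfloor N/4\rfloor$ other units. Set
$$\lambda=\exp(-2\pi^2bs^2\delta^2),\qquad \eta^2=(Kb\lambda^2)^{-1},$$
and define
$$
X_j=g_j+\eta g_0\quad(j\le K),\qquad Y(0)=Y(1)=y=\sqrt N\Big(g_0-\eta\sum_{j=1}^Kg_j\Big).
$$
Choose any remaining $J-K$ covariates orthogonal to $1_N$, $y$ and $X_1,\dots,X_K$. Then $y$ is orthogonal to all covariates, so it is its own residual.

On the blocks, $|y_i|=(N/K)^{1/2}/(b\lambda)$, and elsewhere $y_i$ is bounded. The blocks contribute $N/(Kb^3\lambda^4)$ to the fourth moment. We choose $K$ and $b$ so that the assumptions of the relevant case hold, together with
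$$
K\lambda^2\to\infty,\qquad K\eta^2=(b\lambda^2)^{-1}=O(1). \tag{S3}
$$

In cases 1 and 2, let $K=\min(J,\lfloor N/36\rfloor)$. Let $b$ be the least even integer not below $(N/K)^{1/3}$ in case 1, and not below $(N/K)^{1/2}$ in case 2. Then $Kb\le N/2$. The failure of the growth condition gives $b\delta^2=O(1)$, so $\lambda$ is bounded below. Hence (S3) holds, the fourth moment is bounded in case 1, and $y$ is bounded in case 2.

In case 3, we have $N\delta^2\le C_0J\log(3N/J)$ for some $C_0$. If $N/J$ is bounded along a further subsequence, use the construction of case 2; the leverage assumption is then automatic. Otherwise $N/J\to\infty$. Take $K=J$ and $b=2\lfloor\beta N/J\rfloor$, for a constant $0<\beta\le1/4$ with $4\pi^2\beta C_0\le\nu/2$. Since $s^2\le1/2$, we have $\lambda^{-2}\le(3N/J)^{\nu/2}$. Together with $J\ge N^\nu$, this gives (S3) and bounded $y$. The covariates lie in the span of $g_0,\dots,g_J$, so $h_i\le1/b+C/N=O(J/N)$.

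**Step 2: a statistic of the table.** After rescaling, the first $K$ entries of $O_\delta$ can be represented as
$$
O_j=g_j^{\rm T}Z+\eta U+s\delta\xi_j,\qquad U=g_0^{\rm T}Z+s\delta\xi_0,
$$
where $\xi_0,\dots,\xi_K$ are independent standard normal variables, independent of $Z$. Define
$$
G=\frac{1}{2\pi K\sqrt b\,\eta\lambda}\sum_{j=1}^K\sin(2\pi\sqrt b\,O_j).
$$
Each $\sqrt b\,g_j^{\rm T}Z$ is an integer. The $j$th summand is therefore $\sin(\theta+\theta_j)$, with $\theta=2\pi\sqrt b\,\eta U$ and $\theta_j=2\pi\sqrt b\,s\delta\xi_j$.

By (S3), $b\eta^2\to0$, so $\theta=o_{\mathbb P}(1)$. Since $\mathbb E\cos\theta_j=\lambda$, (S3) also gives $(K\lambda)^{-1}\sum_j\cos\theta_j\to1$ in probability. Hence
$$
G=U+\Xi+o_{\mathbb P}(1),\qquad \Xi=\frac{1}{2\pi K\sqrt b\,\eta\lambda}\sum_{j=1}^K\sin\theta_j .
$$
The variable $\Xi$ is independent of $(Z,\xi_0)$, and $\mathbb E\Xi^2\le1$.

**Step 3: failure of conditional validity.** The correlation between $W$ and $g_0^{\rm T}Z$ is $(1+K\eta^2)^{-1/2}$, which is bounded below. The pair is asymptotically normal by the finite-population central limit theorem (Li and Ding, 2017). Along a further subsequence, $(W,G)$ therefore converges in law to $(W_\infty,G_\infty)$, where $W_\infty$ is standard normal and $G_\infty=cW_\infty+V$. Here $c>0$, and $V$ is independent of $W_\infty$ with finite variance.

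Suppose that the oracle interval were conditionally valid. Since $\mathbb P(|W|>q)\to\alpha$, we would have $\mathbb E|\mathbb P(|W|>q\mid O_\delta)-\alpha|\to0$. The event $|W_\infty|\le q$ would then be independent of $G_\infty$. This is impossible, because
$$\mathbb E(G_\infty^2\mid|W_\infty|\le q)=c^2\,\mathbb E(W_\infty^2\mid|W_\infty|\le q)+\mathbb EV^2<\mathbb EG_\infty^2.$$

If $J=o(N)$, Proposition 1 gives $(\hat\tau_{\rm D}-\tau)/\hat{\rm se}_{\rm D}=W+o_{\mathbb P}(1)$. The same argument then applies to ${\rm CI}_{\rm D}$. ∎

## S3. Proof of the results on variable selection

Let $P_S$ be the projection onto the covariates in $S$. Under constant effects, the Frisch–Waugh formula gives
$$
\hat\tau_{{\rm F},S}-\tau=\frac{\dot Z^{\rm T}(I-P_S)y}{|(I-P_S)\dot Z|^2}. \tag{S4}
$$
Suppose that $J\le N/2$ and $|y|^2=O(N)$. By Lemma S1, the denominator is of order $N$ in probability, uniformly in $S$. The numerator is at most $|\dot Z^{\rm T}y|+|H\dot Z||y|=O_{\mathbb P}(\sqrt{NJ})$ in absolute value. This proves the upper bound stated after Theorem 4.

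### S3.1. Marginal balance tests

*Proof of Theorem 4.*

**Step 1: the populations.** From the trigonometric basis, take orthonormal vectors $f,g_0,g_1,\dots,g_J$ orthogonal to $1_N$, with entries at most $\sqrt{2/N}$ in absolute value. Split the covariates into two equal groups $k=1,2$, with
$$(\lambda_{(1)},\omega_{(1)})=(3/4,\ 4/3),\qquad(\lambda_{(2)},\omega_{(2)})=(4/3,\ -3/4).$$
Let $(\lambda_j,\omega_j)$ be the values for the group of covariate $j$, and set
$$
X_j=\sqrt N\,\frac{\lambda_jf+g_j}{\sqrt{1+\lambda_j^2}},\qquad w=J^{-1/2}\sum_{j=1}^J\omega_jg_j,\qquad y=\sqrt N(w+g_0).
$$
The covariates are bounded and have the stated correlations. Since $\sum_j\omega_j\lambda_j=0$, the vector $w$ lies in their span. The residual is thus $\sqrt Ng_0$, which is bounded.

If the signs of $g_1,\dots,g_J$ are chosen at random, Khintchine's inequality bounds the expectation of $N^{-1}\sum_iy_i^4$. We fix signs for which this average is bounded. Condition 1 then holds.

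**Step 2: the numerator of (S4).** Let $F=f^{\rm T}Z/s$ and $G_j=g_j^{\rm T}Z/s$. Then $T_j=(\lambda_jF+G_j)/\sqrt{1+\lambda_j^2}$.

Within the span of $f$ and $\{g_j:j\in\hat S\}$, the selected covariates span the orthogonal complement of $f-\sum_{\hat S}\lambda_jg_j$. Hence
$$
\frac{\dot Z^{\rm T}P_{\hat S}w}{s\sqrt J}=\frac1J\sum_{\hat S}\omega_jG_j+\frac{(F-\sum_{\hat S}\lambda_jG_j)\sum_{\hat S}\lambda_j\omega_j}{J(1+\sum_{\hat S}\lambda_j^2)} . \tag{S5}
$$
Let $\zeta$ be standard normal and $c_k=c(1+\lambda_{(k)}^2)^{1/2}$. Define
$$
p_k(x)=\mathbb P(|\lambda_{(k)}x+\zeta|>c_k),\qquad \mu_k(x)=\mathbb E(\zeta\mid|\lambda_{(k)}x+\zeta|>c_k).
$$

The triples $(F,G_j,G_l)$ with $j\ne l$ converge in law to $\mathcal N(0,I_3)$, uniformly in $j$ and $l$, because all coefficients are $O(N^{-1/2})$. They also have bounded fourth moments. For $j$ in group $k$, consider the variables
$$\mathcal I(j\in\hat S)-p_k(F)\qquad\text{and}\qquad G_j\mathcal I(j\in\hat S)-p_k(F)\mu_k(F).$$
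In the normal limit, each is centered given $F$, and those with different $j$ are independent given $F$. Their cross moments therefore tend to zero uniformly. It follows that their averages over each group tend to zero in $L^2$.

Substituting into (S5) and simplifying shows that its left side equals $\Psi(F)+o_{\mathbb P}(1)$, where
$$
\Psi=\frac{p_1p_2\,(\lambda_{(1)}^2+\lambda_{(2)}^2)}{2(\lambda_{(1)}^2p_1+\lambda_{(2)}^2p_2)}\,\big(\lambda_{(2)}\mu_1-\lambda_{(1)}\mu_2\big).
$$
The last factor is real analytic. Since $\mu_k'(0)=\lambda_{(k)}\{\mathbb E(\zeta^2\mid|\zeta|>c_k)-1\}$, its derivative at zero is
$$\mathbb E(\zeta^2\mid|\zeta|>c_1)-\mathbb E(\zeta^2\mid|\zeta|>c_2)\neq0.$$
Its zeros are therefore isolated, and $|\Psi(F)|$ is bounded away from zero in probability. Finally, $\dot Z^{\rm T}y=O_{\mathbb P}(\sqrt N)$ and $P_{\hat S}g_0=0$, so
$$
\dot Z^{\rm T}(I-P_{\hat S})y=-s\sqrt{NJ}\,\{\Psi(F)+o_{\mathbb P}(1)\}. \tag{S6}
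$$

**Step 3: the additive specification.** The denominator of (S4) is at most $N$, so (S6) proves part 1.

Let $\check Z=(I-P_{\hat S})\dot Z$, and let $\hat\varepsilon$ be the regression residual, so that $|\hat\varepsilon|\le|y|=O(\sqrt N)$. The classical $t$-statistic for the true $\tau$ is (S6) divided by
$$|\check Z|\,|\hat\varepsilon|/\sqrt{N-|\hat S|-2}=O(\sqrt N).$$
It therefore diverges in probability.

The robust $t$-statistic is (S6) divided by $(\sum_i\check Z_i^2\hat\varepsilon_i^2)^{1/2}\le|y|\max_i|\check Z_i|$. Since $h_i=O(J/N)$,
$$\max_i|\check Z_i|\le1+\max_i\sqrt{h_i}\,|H\dot Z|=1+O_{\mathbb P}(J/\sqrt N).$$
This is $o_{\mathbb P}(\sqrt J)$ when $J=o(N)$, which proves part 2.

**Step 4: the fully interacted specification.** Let $V$ have columns $f,g_0,\dots,g_J$ and rows $V_i$. For arm $z$, write $a=a(z)$. The centered cross-product matrix of $V$ in this arm, divided by $e_z$, is
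$$I+V^{\rm T}{\rm diag}(a)V-N^{-1}V^{\rm T}aa^{\rm T}V.$$
By Lemma S1, the second term has expected squared Frobenius norm at most $C\sum_i|V_i|^4=O(J^2/N)$, and $|V^{\rm T}a|^2=O_{\mathbb P}(J)$. For $J=o(\sqrt N)$, the matrix is thus $I+o_{\mathbb P}(1)$ in operator norm.

Let $Q$ be an orthonormal basis of the selected span. Both $Q$ and $y$ lie in the span of $V$. The slope of the outcome on $Q$ in arm $z$ is therefore $\hat\beta_z=Q^{\rm T}y+o_{\mathbb P}(\sqrt N)$. The error of the arm's intercept is $a^{\rm T}(y-Q\hat\beta_z)/N$, so
$$
\hat\tau_{{\rm L},\hat S}-\tau=\frac{\dot Z^{\rm T}(I-P_{\hat S})y}{Ne_0e_1}+o_{\mathbb P}(\sqrt{J/N}).
$$

The intercept is a weighted sum of the outcomes in the arm. The arm mean of the rows of $Q$ has norm $O_{\mathbb P}(\sqrt J/N)$, and each row has norm $O(\sqrt{J/N})$. The weights are therefore $1/N_z+O_{\mathbb P}(JN^{-3/2})=O_{\mathbb P}(N^{-1})$, uniformly over units. The robust standard error is thus $O_{\mathbb P}(|y|/N)=O_{\mathbb P}(N^{-1/2})$. Together with (S6), this proves part 3. ∎

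### S3.2. Outcome-blind selection rules

*Proof of Theorem 5.* Let $A=|(I-H)\dot Z|^2$ and $u=|(H-P_S)\dot Z|^2$. Then $u\in[0,|H\dot Z|^2]$, and the endpoints are attained by the full set and the empty set.

Under the uniform law on $\mathcal P(R^2)$, the vectors $Hy$ and $(I-H)y$ are independent and isotropic in spaces of dimensions $J$ and $N-1-J$. Their variances per dimension are
$$\sigma_x^2=NR^2/J,\qquad\sigma_\varepsilon^2=N(1-R^2)/(N-1-J).$$
By (S4), the average squared error is
$$
\mathcal R(u)=\frac{\sigma_x^2u+\sigma_\varepsilon^2A}{(A+u)^2}.
$$
The derivative of $\mathcal R$ has the sign of $\sigma_x^2(A-u)-2\sigma_\varepsilon^2A$, which is nonincreasing in $u$. Hence $\mathcal R$ attains its minimum at an endpoint. This proves part 1.

For part 2, Lemma S1 gives $A/|\dot Z|^2\to1-\varrho$ in probability. It follows that, in probability,
$$Ne_0e_1\mathcal R(0)\to\frac{1-R^2}{(1-\varrho)^2},\qquad Ne_0e_1\mathcal R(|H\dot Z|^2)\to1.$$
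An outcome-blind rule does not depend on $y$, so we may average over $y$ with $S$ and $Z$ fixed. Worst-case risk is at least average risk. Part 1 and Fatou's lemma then give the lower bound.

For the upper bound, the empty set has scaled risk $N/(N-1)$ for every $y$. Next, consider the rule that selects all covariates if $A\ge(1-\varrho)|\dot Z|^2/2$, and none otherwise. On the first event, its scaled squared error is
$$\frac{\{\dot Z^{\rm T}(I-H)y\}^2}{Ne_0e_1}\cdot\frac{|\dot Z|^4}{A^2}.$$
The first factor has mean $(1-R^2)N/(N-1)$ and, by Lemma S1, a uniformly bounded second moment. The second factor does not involve $y$, is bounded on this event, and tends to $(1-\varrho)^{-2}$ in probability. The other event has vanishing probability and contributes $o(1)$ by Cauchy–Schwarz and Lemma S1. The scaled risk of this rule therefore tends to $(1-R^2)/(1-\varrho)^2$, uniformly over $\mathcal P(R^2)$. ∎
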